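# Sharp near log-convexity of measured heat in discrete and continuous time

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $S$ be a nonnegative symmetric matrix, let $u,v$ be nonnegative unit vectors, and put $m_t=\langle v,S^tu\rangle$ and $R=m_{t+2}/m_t^{1+2/t}$. Sağlam proved that for every $\varepsilon>0$, either $R\ge t^{1-\varepsilon}$ or $m_{t-2}m_{t+2}\ge\delta(\varepsilon)m_t^2$. We remove the $\varepsilon$ by showing that
$$\frac{m_{t-2}\,m_{t+2}}{m_t^2}\ \ge\ 1-\frac{20R}{t}\qquad\text{for all }t\ge2 .$$
We also determine the optimal lower bound as $t\to\infty$, over the whole range from constant $R>1$ to $R=t$.

The optimal bound implies Sağlam's conjecture that measured heat is nearly log-convex in continuous time. We also show that distinguishing Hamming distance $k$ from $k+\sqrt k$ with small error $\delta\ge e^{-\sqrt k}$ takes $\Theta(k\log\log(1/\delta))$ bits of communication. This refutes the conjectured bound $\Omega(k\log(1/\delta))$.

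## 1 Introduction

Let $\Omega$ be countable, let $S:\Omega\times\Omega\to\mathbb R_+$ be symmetric, and let $u,v:\Omega\to\mathbb R_+$ be unit vectors in $\ell^2$. If the heat profile $u$ spreads by one application of $S$ per step, a sensor $v$ reads $m_t=\langle v,S^tu\rangle$ at time $t$. Throughout, $t\ge2$, the numbers $m_{t-2},m_t,m_{t+2}$ are finite, and $m_t>0$. We study the relation between
$$R=\frac{m_{t+2}}{m_t^{1+2/t}}\qquad\text{and}\qquad \Delta=1-\frac{m_{t-2}\,m_{t+2}}{m_t^2}.$$
Neither changes when $S$ is scaled. The first measures growth, and the second is the amount by which log-convexity fails.

Sağlam [Sağ18] proved that $R\ge1$. His main theorem says that log-convexity can fail badly only when $R$ is large.

**Theorem 1.1** (Sağlam). *For every $\varepsilon>0$ there is a $\delta>0$ such that $R\ge t^{1-\varepsilon}$ or $1-\Delta\ge\delta$.*

He noted that the only room for improvement in this dichotomy is in $\varepsilon$ and $\delta$, and he conjectured an analogue in continuous time. We find the asymptotically optimal trade-off between $R$ and $\Delta$ and deduce the conjecture.

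### 1.1 Our bounds on $m_t$

The walk on the integers shows what to expect. Let $S$ be the adjacency matrix of $\mathbb Z$, and let $u=\mathbf 1_0$ and $v=\mathbf 1_{t-2s}$. Then $m_t=\binom ts$, and
$$R=\frac{(t+1)(t+2)}{(s+1)(t-s+1)}\binom ts^{-2/t},\qquad 1-\Delta=\frac{(t+1)(t+2)}{t(t-1)}\cdot\frac s{s+1}\cdot\frac{t-s}{t-s+1}.$$
Define a continuous function $\varphi$ on $[1,\infty)$ by
$$\varphi\big((q/p)^{q-p}\big)=\frac{(q-p)^2}{pq},\qquad 0<p\le\tfrac12,\quad q=1-p .$$
It satisfies $\varphi(R)\sim2\ln R$ as $R\to1$ and $\varphi(R)\sim R$ as $R\to\infty$. As $t\to\infty$ the example has three regimes.

* If $s/t\to p\in(0,\frac12)$, then $R\to(q/p)^{q-p}$ and $t\Delta\sim\varphi(R)$.
* If $s\to\infty$ and $s=o(t)$, then $R\sim t/s$ and again $t\Delta\sim\varphi(R)$.
* For bounded $s$ we mix two targets. Fix $k\ge1$ and $\alpha\in[0,1]$, and take $v$ proportional to $(1-\alpha)\mathbf 1_{t-2k+2}/\binom t{k-1}+\alpha\mathbf 1_{t-2k}/\binom tk$. Then $R/t\to\theta=\frac{1-\alpha}k+\frac\alpha{k+1}$ and $1-\Delta\to\theta(k-1+\alpha)$.

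The last limit equals $\psi(\theta)$, where
$$\psi(\theta)=k\theta\big(2-(k+1)\theta\big),\qquad k=\lfloor1/\theta\rfloor .$$
This function is continuous and nonincreasing, satisfies $1-\theta\le\psi(\theta)\le1$, and vanishes for $\theta\ge1$. Our two main theorems say that these examples are asymptotically extremal.

**Theorem 1.2.** *There is an absolute constant $C$ such that $1-\Delta\ge\psi(R/t)-Ct^{-1/4}$. Hence for every $\theta\in(0,1)$,*
$$m_{t+2}\ge\theta t\cdot m_t^{1+2/t}\qquad\text{or}\qquad m_{t-2}\,m_{t+2}\ge\big(\psi(\theta)-Ct^{-1/4}\big)m_t^2 .$$

By the third example, $\psi(\theta)$ cannot be replaced by a larger constant for any $\theta$. The same example shows that Theorem 1.1 is false with $\varepsilon=0$, so a factor $\theta<1$ is necessary.

When $R=o(t)$, the next theorem gives the rate at which $\Delta$ tends to zero.

**Theorem 1.3.**

1. *For every $t\ge2$ we have $\Delta\le20R/t$.*
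2. *For every $\eta>0$ there is a $t_0$, depending only on $\eta$, such that $\Delta\le(1+\eta)\varphi(R)/t$ whenever $t\ge t_0$.*

Part 1 shows that for all $t\ge 2$, either $R\ge t/40$ or $1-\Delta\ge\frac12$. By the first two examples, the function $\varphi$ in part 2 is optimal for each fixed $R>1$, and also when $R\to\infty$ with $R=o(t)$.

The behaviour of $\varphi$ near $1$ gives the continuous-time result. Its second inequality is the conjecture in [Sağ18, Section 6].

**Theorem 1.4.** *Let $S$ also be substochastic, and suppose that $f(\tau)=\langle v,e^{\tau(S-I)}u\rangle$ is not identically zero. Then $\ell=\ln f$ satisfies, for all $\tau>0$,*
$$\tau^2\ell''(\tau)\ \ge\ \ell(\tau)-\tau\ell'(\tau)\ \ge\ 2\ell(\tau).$$

### 1.2 Related work on $m_t$

The inequality $R\ge1$ answered a question of Blakley and Dixon [BD66] and a conjecture of Erdős and Simonovits [ES82]. Blekherman and Raymond [BR23] gave a simpler proof for walks in graphs. They later described all inequalities between products of walk counts [BR22], and Wilson [Wil26] gave an explicit criterion for the homogeneous ones. These works do not treat truncated log-convexity, and we know of no earlier improvement of Theorem 1.1.

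From [Sağ18] we take the conditioned random walk and the idea of lengthening it by one time-reversed step. The remaining arguments are different: a second moment count in Section 3, and a potential function in Sections 4 and 5.

The constant $\varphi$ comes from a divergence inequality of Nishiyama [Nis19, NS20]. The same function occurs in the thermodynamic uncertainty relation of Timpanaro, Guarnieri, Goold and Landi [TGGL19]. For diffusions, Conforti and Tamanini [CT19] computed the time derivatives of the entropic cost, a quantity closely related to $-\ell$.

### 1.3 Our results in complexity theory

In the problem $\mathrm{Ghd}^n_{k,g}$, two players hold strings in $\{0,1\}^n$ and must decide whether their Hamming distance is at most $k$ or at least $k+g$. Let $\mathsf R_\delta$ denote public-coin communication complexity with error $\delta$.

**Theorem 1.5.** *There is an absolute constant $C$ with the following property. Let $1\le g\le k/4$ and $\delta\le1/400$, and suppose that $\Gamma=\frac kg(\delta^{-1/g}-1)$ is at least $C$. Then $\mathsf R_\delta(\mathrm{Ghd}^n_{k,g})$ is $O(k\log\Gamma)$ for all $n$, and $\Omega(k\log\Gamma)$ for $n\ge3k^2/\delta$.*

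For $g=1$ this is the bound $\Theta(k\log(k/\delta))$ of [HSZZ06, Sağ18]. For $g=\lceil\sqrt k\rceil$ and small $\delta\ge e^{-\sqrt k}$, it is $\Theta(k\log\log(1/\delta))$. At this gap the known lower bound was $\Omega(k)$, due to Chakrabarti and Regev [CR12], and [Sağ18] conjectured $\Omega(k\log(1/\delta))$. That conjecture is therefore false. In particular it does not follow from the continuous-time conjecture, as was asserted without a written proof in [Sağ18].

## 2 Preliminaries

We write $x_+=\max(x,0)$. The divergence $\mathrm D(\cdot\|\cdot)$ uses natural logarithms.

Restricting $\Omega$ to a large finite set, adding a small constant to all entries, and renormalizing $u,v$ changes $m_{t-2},m_t,m_{t+2}$ arbitrarily little. So in proving Theorems 1.2 and 1.3 we assume that $\Omega$ is finite and all entries are positive. We scale $S$ so that $m_t=1$. Then
$$R=m_{t+2},\qquad\rho:=m_{t-2},\qquad\Delta=1-R\rho .$$
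We may assume $R\rho<1$, since otherwise both theorems are trivial.

### 2.1 The conditioned walk

Put $a_j=S^ju$ for $j\ge0$ and $b_j=S^{t-j}v$ for $j\le t$. Let $X=(X_0,\dots,X_t)$ have the law
$$P(x_0,\dots,x_t)=u(x_0)S(x_0,x_1)\cdots S(x_{t-1},x_t)v(x_t).$$
This is a Markov chain with $P[X_j=x]=a_j(x)b_j(x)$. Its forward and backward kernels at time $j$ are
$$P_j(x,y)=\frac{S(x,y)b_{j+1}(y)}{b_j(x)},\qquad B_j(x,y)=\frac{S(x,y)a_{j-1}(y)}{a_j(x)} .$$
Let $h_j=a_j/b_j$ and $w_j(y,x)=h_j(x)/h_{j-1}(y)$. When arguments are omitted, $w_j$ is evaluated at $(X_{j-1},X_j)$, and a function of one state with subscript $j$ is evaluated at $X_j$.

**Lemma 2.1.** *For $1\le j\le t$,*
$$S(x,y)\,b_{j-1}(y)=b_j(x)\,B_j(x,y)\,w_j(y,x).\tag{1}$$
*Moreover $\prod_{j=1}^tw_j=h_t/h_0$, $\ \mathbb E\,h_0=\mathbb E[1/h_t]=1$, and $\mathbb E\,w_j=R\ge1$.*

*Proof.* Identity (1) and the product formula follow from the definitions. We have $\mathbb E\,h_0=\|u\|^2$ and $\mathbb E[1/h_t]=\|v\|^2$. By (1), $\mathbb E\,w_j=\langle a_j,Sb_{j-1}\rangle=R$. Finally, Jensen's inequality gives $t\ln R\ge\sum_j\mathbb E\ln w_j=-\mathbb E\ln h_0-\mathbb E\ln(1/h_t)\ge0$. ∎

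### 2.2 Information theory

The next lemma is a linearized form of Nishiyama's inequality [Nis19, NS20]. We include the proof.

**Lemma 2.2.** *For each $R>1$ there is a $\gamma>0$ with the following property. If distributions $\mu,\nu$ on $\mathbb R$ have means $0,1$ and variances $\sigma_0,\sigma_1$, and $\mathrm D(\mu\|\nu)\le\ln R$, then*
$$\frac{\gamma\sigma_0+R\sigma_1}{\gamma+R}\ge\frac1{\varphi(R)} .$$

*Proof.* Let $f_0,f_1$ be densities of $\mu,\nu$ with respect to a common measure, and let $I(s)=\int(f_0-f_1)^2/(sf_0+(1-s)f_1)$. Taylor's formula gives $\mathrm D(\mu\|\nu)=\int_0^1(1-s)I(s)\,ds$. The means differ by $1$, so by Cauchy–Schwarz $I(s)$ is at least the reciprocal of the variance of $s\mu+(1-s)\nu$. Thus
$$\mathrm D(\mu\|\nu)\ge K(\sigma_0,\sigma_1):=\int_0^1\frac{(1-s)\,ds}{s\sigma_0+(1-s)\sigma_1+s(1-s)} .$$
For $\omega=1/\varphi(R)=pq/(q-p)^2$, integration gives $K(\omega,\omega)=(q-p)\ln(q/p)=\ln R$.

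The function $K$ is convex. Its gradient at $(\omega,\omega)$ is $-(c_0,c_1)$ with $c_0,c_1>0$. Hence $K(\sigma_0,\sigma_1)\le\ln R$ forces $c_0\sigma_0+c_1\sigma_1\ge(c_0+c_1)\omega$. Take $\gamma=Rc_0/c_1$. ∎

## 3 Near log-convexity when $R$ is of order $t$

In this section we prove Theorem 1.2. We mark some steps of each walk of length $t+2$ as backward steps. By (1), walks with one mark correspond to walks of length $t$, and walks with two marks correspond to walks of length $t-2$. A clock stops the marking once its accumulated intensity reaches $t$.

We may assume that $R\le t$ and, by enlarging $C$, that $t$ is large. Put $\zeta=t^{-1/4}$.

### 3.1 The clock

Let $U_j=b_{j+2}/b_j$ for $0\le j\le t-2$. Along $X$ this is a martingale with mean $\rho$. For $1\le j\le t-2$, call $(y,x)$ *regular at $j$* if
$$U_{j-1}(y)+\rho\le(1+\zeta)(U_j(x)+\rho).$$
Set $q_j(y,x)=\min\{w_j(y,x),1/\zeta\}$ for regular pairs, and $q_j(y,x)=0$ otherwise. For a sequence of states $z$, define
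$$\bar q_j(x)=\sum_yB_j(x,y)q_j(y,x),\qquad A_j(z)=\sum_{i=1}^j\bar q_i(z_i).$$

**Lemma 3.1.** $\mathbb E\,(t-A_{t-2}(X))_+=O(t^{3/4})$.

*Proof.* The variables $q_j(X_{j-1},X_j)-\bar q_j(X_j)$ are martingale differences in reversed time, bounded by $1/\zeta$. Their sum has $L^2$ norm at most $t^{3/4}$. It therefore suffices to prove the bound with $\sum_jq_j(X_{j-1},X_j)$ in place of $A_{t-2}$.

Let $Y_j=U_j+\rho$. This is a martingale with mean $2\rho$ and $Y_j\ge\rho$, so
$$\sum_j\mathbb E\Big[\frac{Y_j}{Y_{j-1}}-1-\ln\frac{Y_j}{Y_{j-1}}\Big]=\mathbb E\ln Y_0-\mathbb E\ln Y_{t-2}\le\ln2 .$$
Each bracket is nonnegative, and it is $\Omega(\zeta^2)$ at an irregular step. The number $I$ of irregular steps thus has mean $O(\sqrt t)$.

By Markov's inequality, all $w_j$ are at most $t^3$ except with probability $1/t$. In that case $\min\{w_j,1/\zeta\}\ge1+\ln w_j$ for every $j$, and so
$$\sum_{j=1}^{t-2}q_j\ \ge\ \sum_{j=1}^t(1+\ln w_j)-(I+2)(1+3\ln t)\ \ge\ t-h_0-\frac1{h_t}-(I+2)(1+3\ln t).$$
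The claim follows from Lemma 2.1. ∎

### 3.2 Marked walks

Give $z=(z_0,\dots,z_{t+2})$ the weight $u(z_0)S(z_0,z_1)\cdots S(z_{t+1},z_{t+2})v(z_{t+2})$. The total weight is $R$. Given $z$, mark each $j\in\{1,\dots,t-2\}$ independently with probability
$$\mathbf 1[A_j(z)\le t]\ \frac{q_j(z_{j+1},z_j)}{w_j(z_{j+1},z_j)} .$$
Let $N$ be the number of marks. Write $[\![\cdot]\!]$ for the weighted sum over $z$ of the expectation over the marks.

**Lemma 3.2.** $[\![N]\!]\ge t-O(t^{3/4})$ *and* $[\![N(N-1)]\!]\le(1+2\zeta)\rho t^2$.

*Proof.* Consider a mark at $j$. Summing over $z_{j+2},\dots,z_{t+2}$ produces the factor $b_{j-1}(z_{j+1})$. By (1), summing next over $z_{j+1}$ leaves
$$\mathbf 1[A_j\le t]\,\bar q_j(z_j)\,b_j(z_j).\tag{2}$$
The factor $b_j(z_j)$ turns the weight of $(z_0,\dots,z_j)$ into its probability under $X$. Hence
$$[\![N]\!]=\mathbb E\sum_j\mathbf 1[A_j\le t]\,\bar q_j\ \ge\ \mathbb E\min\{A_{t-2},t\}-1/\zeta ,$$
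and Lemma 3.1 gives the first bound.

Now consider marks at $j<i$, and apply (2) to the mark at $i$. The remaining sum over $z_{j+2},\dots,z_i$ equals $b_{j+1}(z_{j+1})$ times an expectation over the chain $X$ started from $z_{j+1}$ at time $j+1$. Along every path, $\sum_{i>j}\mathbf 1[A_i\le t]\bar q_i\le(t-A_j)_+$. So all $i>j$ together contribute at most
$$(t-A_j)_+\,b_{j+1}(z_{j+1})=(t-A_j)_+\,U_{j-1}(z_{j+1})\,b_{j-1}(z_{j+1}).$$
Apply (1) to the mark at $j$, and recall that $q_j$ vanishes on irregular pairs. This gives
$$[\![N(N-1)]\!]\le2\,\mathbb E\sum_j(t-A_j)_+\,\bar q_j\,\big((1+\zeta)U_j+\zeta\rho\big).$$
By the martingale property we may replace $U_j$ with $U_{t-2}$. Finally, $\sum_j(t-A_j)_+(A_j-A_{j-1})\le t^2/2$ on every path, and $\mathbb E\,U_{t-2}=\rho$. ∎

*Proof of Theorem 1.2.* Let $\theta=R/t$ and $k=\lfloor1/\theta\rfloor$. Since $N$ is an integer,
$$0\le[\![(N-k)(N-k-1)]\!]=[\![N(N-1)]\!]-2k[\![N]\!]+k(k+1)R .$$
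Insert Lemma 3.2 and multiply by $R/t^2$. Using $k\theta\le1$ and $R\rho<1$, we get
$$R\rho\ge2k\theta-k(k+1)\theta^2-O(t^{-1/4})=\psi(\theta)-O(t^{-1/4}).$$
The dichotomy follows because $\psi$ is nonincreasing. ∎

## 4 A bound for every $t$

The error term of Theorem 1.2 hides $\Delta$ when $R$ is small. To avoid it we follow a local version of $\Delta$ along the walk.

### 4.1 The potential

Fix $\gamma>0$ and define
$$d_j=b_{j-2}+\gamma b_j,\qquad M_j=b_j/d_j,\qquad F_j=M_j-M_{j+2}.$$
Then $F_j<M_j<1/\gamma$ and $1-\gamma M_{j+2}=b_j/d_{j+2}$.

We start $X$ at time $-1$ in an extra state $*$. Put $S(*,x)=u(x)$, and $b_i(*)=\langle u,b_{i+1}\rangle$ for $i=-3,-1,1$. These three values are $R,1,\rho$, so
$$M_*:=M_{-1}(*)=\frac1{R+\gamma},\qquad F_*:=F_{-1}(*)=\frac{\Delta}{(R+\gamma)(1+\gamma\rho)} .\tag{3}$$
Define the nonnegative functions
$$D_j(x)=\frac1{b_j(x)}\sum_yS(x,y)\,d_{j+1}(y)\big(M_{j+1}(y)-M_j(x)\big)^2,$$
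$$D_j'(x)=\gamma\sum_yP_j(x,y)\,\frac{\big(M_{j+3}(y)-M_{j+2}(x)\big)^2}{1-\gamma M_{j+3}(y)} .$$

**Lemma 4.1.** *For $-1\le j\le t-1$ we have $P_jM_{j+1}=M_j+D_j$ and $P_j(1/M_{j+1})=1/M_j$. For $-1\le j\le t-3$ we have $P_jM_{j+3}=M_{j+2}-D_j'$, and therefore*
$$P_jF_{j+1}=F_j+D_j+D_j' .$$

*Proof.* The weights $S(x,y)d_{i+1}(y)/d_i(x)$ sum to $1$ and average $M_{i+1}(y)$ to $M_i(x)$. Hence
$$\sum_yS(x,y)d_{i+1}(y)M_{i+1}(y)^2=d_i(x)M_i(x)^2+\sum_yS(x,y)d_{i+1}(y)\big(M_{i+1}(y)-M_i(x)\big)^2 .$$
For $P_jM_{j+1}$, use this with $i=j$ and $b_{j+1}=d_{j+1}M_{j+1}$. For $P_jM_{j+3}$, use it with $i=j+2$ and $b_{j+1}=d_{j+3}(1-\gamma M_{j+3})$. The identity for $1/M_j$ says that $Sd_{j+1}=d_j$. ∎

### 4.2 Summing the increments

**Proposition 4.2.** *Let $K=\min\{R,(1+\frac12\ln(1+R))^2\}$. For every $t\ge2$ and $\gamma>0$,*
$$\Delta\le\frac Rt\Big(1+\frac\gamma R\Big)^2\Big(1+\frac{4K}\gamma\Big).$$

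*Proof.* Define
$$\Lambda_j=\big(t-j-\tfrac12\ln h_j\big)_+,\qquad\lambda_j=\big(1+\tfrac12\ln w_j\big)_+ .$$
Then $\Lambda_{j-1}-\Lambda_j\le\lambda_j$ and $\lambda_j^2\le w_j$. Since $w\mapsto(1+\frac12\ln(1+w))^2$ is concave, $\mathbb E\lambda_j^2\le K$. Let $I_j=\mathbf 1[F_j>0]$ and
$$\Psi_j=\mathbb E\big[I_j\Lambda_j^2(F_j+D_j)\big].$$
We claim that
$$\Psi_{j-1}\le\Psi_j+1+2K/\gamma\qquad(1\le j\le t-2).\tag{4}$$

Write $Z=M_{j+1}(X_{j-1})$ and $M'=M_{j+2}(X_j)$, so that $F_j=(M_j-Z)+(Z-M')$. Lemma 4.1 gives
$$\Psi_{j-1}\le\mathbb E\big[I_{j-1}\Lambda_{j-1}^2\big((F_j)_+-\gamma(Z-M')^2\big)\big].$$
By (1) and $d_{j+1}\ge b_{j-1}$, we have $D_j\ge\mathbb E[w_j(M_j-Z)^2\mid X_j]$. Hence
$$\Psi_j\ge\mathbb E\big[I_j\Lambda_j^2\big(F_j+w_j(M_j-Z)^2\big)\big].$$
The first integrand can exceed the second only if $I_{j-1}=I_j=1$ and $\Lambda_{j-1}>\Lambda_j$. In that case
$$\begin{aligned}(\Lambda_{j-1}^2-\Lambda_j^2)F_j&\le2\Lambda_j\lambda_j(M_j-Z)+2\Lambda_j\lambda_j(Z-M')+\lambda_j^2/\gamma\\&\le\Lambda_j^2w_j(M_j-Z)^2+\gamma\Lambda_{j-1}^2(Z-M')^2+\lambda_j^2\big(1/w_j+2/\gamma\big).\end{aligned}$$
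So the excess is always at most $1+2\lambda_j^2/\gamma$, which proves (4).

At the start of the walk, $F_*\le\mathbb E(F_0)_+$ and $t^2-\Lambda_0^2\le t(\ln h_0)_+\le th_0$. Thus $t^2F_*\le\Psi_0+t/\gamma$.

At the end, $F_{t-2}+D_{t-2}\le P_{t-2}M_{t-1}\le1/\gamma$. Also $\Lambda_{t-2}\le\lambda_{t-1}+\lambda_t+\Lambda_t$ and $\Lambda_t\le h_t^{-1/2}/e$. As $K\ge1$, Minkowski's inequality gives $\Psi_{t-2}\le6K/\gamma$.

Adding up,
$$t^2F_*\le t/\gamma+(t-2)(1+2K/\gamma)+6K/\gamma\le t(1+4K/\gamma).$$
Now use (3) and $\rho<1/R$. ∎

Taking $\gamma=R$ proves part 1 of Theorem 1.3. Taking $\gamma=\sqrt R$ gives, uniformly in $t$,
$$t\Delta\le(1+o(1))R\qquad\text{as }R\to\infty.\tag{5}$$

## 5 The sharp constant

The main case of Theorem 1.3(2) is the following.

**Proposition 5.1.** *If a sequence of instances has $t\to\infty$, $R\to R_\infty\in(1,\infty)$ and $t\Delta\to\Delta_\infty>0$, then $\Delta_\infty\le\varphi(R_\infty)$.*

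We tilt the walk towards states where $F_j$ is large. Under the tilt, $1/F_j$ is a supermartingale whose drift is a combination of two variances, and Lemma 2.2 bounds this combination from below.

Let $\gamma$ be the constant that Lemma 2.2 provides for $R_\infty$. Implied constants may depend on the sequence. By Theorem 1.3(1), $\Delta_\infty$ is finite. Hence $\rho\to1/R_\infty$, and (3) gives
$$M_*\to M_\infty:=\frac1{R_\infty+\gamma},\qquad tF_*\to\frac{R_\infty\Delta_\infty}{(R_\infty+\gamma)^2}.\tag{6}$$

### 5.1 The tilted walk

For $-1\le j\le t-3$ let $G_j=P_j(F_{j+1})_+$. By Lemma 4.1, $G_j\ge F_j+D_j+D_j'$. Let $Q$ be the law of the Markov chain that starts at $*$, uses the kernels
$$Q_j(x,y)=P_j(x,y)\,F_{j+1}(y)_+/G_j(x)\qquad(-1\le j\le t-3),$$
and takes its last two steps according to $P$. Under $Q$ we have $F_j>0$ for all $j\le t-2$. Define
$$\varrho_j=\frac{F_j(X_j)}{F_{j-1}(X_{j-1})},\qquad\kappa_j(x)=\sum_{y:\,F_{j+1}(y)\le0}P_j(x,y),$$
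$$\beta_j=\frac{D_j+D_j'}{F_jG_j},\qquad H_j=\frac{(M_j-M_*)^2}{M_j}.$$

**Lemma 5.2.** *With expectations under $Q$ and sums over $-1\le j\le t-3$, the following hold.*

(a) *$Q/P=O(t)$. Each of $\sum\mathbb E[\varrho_{j+1}^{-1}-1+\ln\varrho_{j+1}]$, $\ \sum\mathbb E\,\kappa_j$ and $\sum\mathbb E[1-F_j/G_j]$ is $O(\log t)$.*

(b) *$\sum\mathbb E\,\beta_j\le1/F_*$ and $\sum\mathbb E[F_j^{1/2}\beta_j]=O(\sqrt t)$.*

(c) *$\mathbb E[H_j/F_j]=O(\log t)$, uniformly in $j\le t-2$.*

*Proof.* (a) We have $Q/P\le\prod\varrho_{j+1}=F_{t-2}/F_*=O(t)$, so $\sum\mathbb E\ln\varrho_{j+1}=O(\log t)$. Also
$$\mathbb E[\varrho_{j+1}^{-1}\mid X_j]=(1-\kappa_j)F_j/G_j\le1.\tag{7}$$
Since $1-\varrho^{-1}\le\ln\varrho$, the $j$th term of each of the three sums is at most $\mathbb E\ln\varrho_{j+1}$.

(b) By (7), $\mathbb E[F_{j+1}^{-1}\mid X_j]\le G_j^{-1}\le F_j^{-1}-\beta_j$. Concavity of the square root then gives $\mathbb E[F_{j+1}^{-1/2}\mid X_j]\le F_j^{-1/2}-\frac12F_j^{1/2}\beta_j$. Sum both inequalities over $j$.

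(c) Lemma 4.1 gives $P_jH_{j+1}=H_j+D_j$. Hence
$$\mathbb E[H_{j+1}/F_{j+1}\mid X_j]\le(H_j+D_j)/G_j\le H_j/F_j+1-F_j/G_j .$$
Now use $H_{-1}(*)=0$ and (a). ∎

### 5.2 The distributions $\mu$ and $\nu$

Let $J$ be uniform on $\{1,\dots,t-3\}$ and independent of the walk. Let $\mu$ be the law of $(J,x,y)=(J,X_J,X_{J-1})$ under $Q$. Let $\nu$ have the same marginal on $(J,x)$, with $y$ drawn from $S(x,y)d_{J+1}(y)/d_J(x)$.

Below, $F,G,M,H$ without subscripts are evaluated at time $J$ and state $x$. Put
$$\xi=\frac{M_{J+1}(y)-M_{J+2}(x)}{F},\qquad\varrho=\frac F{F_{J-1}(y)},$$
$$\mathcal U=\frac{\gamma\varrho\,\xi^2}{1-\gamma M_{J+2}(x)},\qquad\mathcal V=\frac{F(\xi-1)^2}{GM}.$$
The definitions give $\mathbb E_\nu[\xi\mid J,x]=1$, and
$$\mathbb E_\nu[\mathcal V\mid J,x]=\frac{D_J}{F_JG_J}(x),\qquad\mathbb E_\mu[\mathcal U\mid J,y]\le\frac{D'_{J-1}}{F_{J-1}G_{J-1}}(y).$$
By Lemma 5.2(b),
$$\mathbb E_\mu\mathcal U+\mathbb E_\nu\mathcal V\le\frac1{(t-3)F_*}=O(1),\tag{8}$$
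$$\mathbb E_\mu\big[F_{J-1}(y)^{1/2}\,\mathcal U\big]+\mathbb E_\nu\big[F^{1/2}\,\mathcal V\big]=O(t^{-1/2}).\tag{9}$$
By Lemma 5.2(a), $\varrho\to1$ and $F/G\to1$ in $\mu$-probability. More precisely, the events $\varrho\notin[\frac12,2]$ and $F/G<\frac12$ have probability $O(t^{-1}\log t)$. Together with (8), this shows that $\xi$ is tight under both $\mu$ and $\nu$.

**Lemma 5.3.** *In probability, $F\to0$ and $M\to M_\infty$. Moreover $\limsup\mathrm D(\mu\|\nu)\le\ln R_\infty$.*

*Proof.* We first bound the divergence in terms of $M$. By (1),
$$\frac{B_J(x,y)}{\nu(y\mid J,x)}=\frac{1-\gamma M_{J+1}(y)}{w_J(y,x)\,M}.$$
By the chain rule in reversed time, the expected divergences of the backward kernels of $Q$ from the kernels $B_j$ sum to at most $\mathrm D(Q\|P)=O(\log t)$. Also
$$\sum_{j=1}^{t-3}\ln(1/w_j)=\ln h_0+\ln(1/h_t)+\ln w_{t-2}+\ln w_{t-1}+\ln w_t .$$
Each of the five arguments on the right has mean $O(1)$ under $P$, hence $O(t)$ under $Q$. By Jensen's inequality, the $Q$-mean of this sum is at most $O(\log t)$. Therefore
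$$\mathrm D(\mu\|\nu)\le\mathbb E_\mu\ln\frac{1-\gamma M_{J+1}(y)}M+o(1).\tag{10}$$
Since $F<M$, we have $H/F\ge(1-M_*/M)^2$. Lemma 5.2(c) then gives $\mathbb E\,M^{-2}=O(\log t)$, and (10) gives $\mathrm D(\mu\|\nu)=O(\log\log t)$.

Next we show that $F$ is rarely large. Let
$$\mathcal E=\{F>t^{-1/2}\},\qquad\mathcal A=\mathcal E\cap\{\xi\le\tfrac12,\ F/G\ge\tfrac12\}.$$
On $\mathcal A$ we have $F^{1/2}\mathcal V=\Omega(t^{-1/4})$, so $\nu(\mathcal A)=O(t^{-1/4})$ by (9). On $\mathcal E\cap\{\xi>\frac12,\ \frac12\le\varrho\le2\}$ we have $F_{J-1}(y)^{1/2}\mathcal U=\Omega(t^{-1/4})$, so $\mu(\mathcal E\setminus\mathcal A)=O(t^{-1/4})$. Data processing gives $\mathrm D(\mu\|\nu)\ge\mu(\mathcal A)\ln(1/\nu(\mathcal A))-\ln2$. We conclude that
$$\mu(\mathcal E)=O(\log\log t/\log t).$$
Thus $F\to0$ in probability. By Lemma 5.2(c), $\mathbb E[H\mathbf 1_{\mathcal E^c}]=O(t^{-1/2}\log t)$. Since $H\ge\gamma(M-M_*)^2$, it follows that $M\to M_\infty$ in probability.

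It remains to pass to the limit in (10). As $\xi$ is tight, $M_{J+1}(y)=M+(\xi-1)F\to M_\infty$ in $\mu$-probability. The variable $\ln(1-\gamma M_{J+1}(y))$ is negative, so by Fatou's lemma its mean is at most $\ln(1-\gamma M_\infty)+o(1)$.

On $\mathcal E^c$ we use $\ln(M_*/M)\le M_*/M-1=(H+M_*-M)/M_*$, whose integral over $\mathcal E^c$ is $o(1)$. On $\mathcal E$ we use $\ln(M_*/M)=O(M^{-1/2})$ and Hölder's inequality:
$$\mathbb E[\mathbf 1_{\mathcal E}M^{-1/2}]\le\mu(\mathcal E)^{3/4}(\mathbb E\,M^{-2})^{1/4}=o(1).$$
So $\mathbb E\ln(1/M)\le\ln(1/M_\infty)+o(1)$. Finally, $(1-\gamma M_\infty)/M_\infty=R_\infty$. ∎

### 5.3 Combining the estimates

*Proof of Proposition 5.1.* Pass to a subsequence along which the laws of $\xi$ under $\mu$ and $\nu$ converge weakly, to $\mu_\infty$ and $\nu_\infty$. Lemma 5.3, data processing and lower semicontinuity give $\mathrm D(\mu_\infty\|\nu_\infty)\le\ln R_\infty$.

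*The mean of $\nu_\infty$ is $1$.* The event $\{F/G\ge\frac12\}$ depends only on $(J,x)$, and its probability tends to $1$. Conditioned on it, $\xi$ has $\nu$-mean $1$, and it has bounded second moment by (8).

*The mean of $\mu_\infty$ is $0$.* By (7), $\mathbb E_\mu\varrho^{-1}\le1$. Since also $\varrho\to1$ in probability, $\varrho^{-1}\to1$ in $L^1$. The inequality
$$\big(\mathbb E_\mu[|\xi|\mathbf 1_{|\xi|>A}]\big)^2\le\mathbb E_\mu[\varrho\xi^2]\ \mathbb E_\mu[\varrho^{-1}\mathbf 1_{|\xi|>A}]$$
then shows that $\xi$ is uniformly integrable. Next,
$$G_{J-1}(y)\,\mathbb E_\mu[\xi\mid J,y]=\sum_{x:\,F_J(x)>0}P_{J-1}(y,x)\big(M_{J+1}(y)-M_{J+2}(x)\big).$$
By Lemma 4.1, the sum over all $x$ equals $D'_{J-1}(y)$. By Cauchy–Schwarz, the omitted terms total at most $(\kappa_{J-1}D'_{J-1}/\gamma)^{1/2}$ in absolute value. Hence
$$\big|\mathbb E_\mu[\xi\mid J,y]\big|\le1-F_{J-1}/G_{J-1}+(\kappa_{J-1}\beta_{J-1}/\gamma)^{1/2},$$
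with the right side evaluated at $y$. Its mean tends to $0$ by Lemma 5.2(a), (b) and Cauchy–Schwarz.

Let $\sigma_0,\sigma_1$ be the variances of $\mu_\infty,\nu_\infty$. Apply Fatou's lemma to (8), using Lemma 5.3 and (6):
$$\frac{\gamma\sigma_0}{1-\gamma M_\infty}+\frac{\sigma_1}{M_\infty}\le\frac{(R_\infty+\gamma)^2}{R_\infty\Delta_\infty}.$$
This says that $(\gamma\sigma_0+R_\infty\sigma_1)/(\gamma+R_\infty)\le1/\Delta_\infty$. By Lemma 2.2, the left side is at least $1/\varphi(R_\infty)$. ∎

*Proof of Theorem 1.3(2).* Suppose the statement fails for some $\eta$. Then there are instances with $t\to\infty$, $t\Delta>(1+\eta)\varphi(R)$ and $R\to R_\infty\in[1,\infty]$. The case $R_\infty=\infty$ contradicts (5). The case $1<R_\infty<\infty$ contradicts Proposition 5.1, after passing to a subsequence along which $t\Delta$ converges.

For $R_\infty=1$ we use the tensor power trick. Replacing $S,u,v$ by their $L$th tensor powers replaces $R$ by $R^L$ and $\Delta$ by $\Delta_L=1-(1-\Delta)^L$. If $R=1$ and $t>20$, letting $L\to\infty$ contradicts part 1. So we may assume $R>1$.

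Choose $c>0$ with $\varphi(e^c)<2(1+\eta)c$, and let $L=\lceil c/\ln R\rceil$. Then $R^L\to e^c$ and $L\varphi(R)\to2c$, so
$$t\Delta_L\ge t\big(1-e^{-(1+\eta)L\varphi(R)/t}\big)\to2(1+\eta)c>\varphi(e^c).$$
This again contradicts Proposition 5.1. ∎

## 6 Continuous time

*Proof of Theorem 1.4.* The function $f(\tau)=e^{-\tau}\sum_j\tau^j\langle v,S^ju\rangle/j!$ is smooth and takes values in $(0,1]$ for $\tau>0$. Fix $\tau$ and apply Theorem 1.3(2) to the nonnegative symmetric matrix $e^{(\tau/t)(S-I)}$, for which $m_j=f(j\tau/t)$. As $t\to\infty$,
$$\ln R=\frac2t(\tau\ell'-\ell)+O(t^{-2}),\qquad\Delta=-\frac4{t^2}\tau^2\ell''+O(t^{-3}).$$
Since $\varphi(R)\sim2\ln R$ near $1$, the limit of the inequality is $-\tau^2\ell''\le\tau\ell'-\ell$. This is the first claim.

The derivative of $\tau\ell(\tau)$ with respect to $\tau^2$ is $(\ell+\tau\ell')/(2\tau)$. Differentiating this in $\tau$ gives $(\tau^2\ell''+\tau\ell'-\ell)/(2\tau^2)\ge0$. So $\tau\ell(\tau)$ is a convex function of $\tau^2$ on $(0,\infty)$. It is bounded above by $0$, so it is nonincreasing. Thus $\ell+\tau\ell'\le0$, which is the second claim. ∎

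## 7 Communication complexity

We now prove Theorem 1.5. We use the following fact: for a fixed $c>0$ and for $\Gamma$ large enough,
$$\log\Big(\frac kg\big(\delta^{-c/g}-1\big)\Big)=\Theta(\log\Gamma).\tag{11}$$
To see this, put $y=\ln(1/\delta)/g$. If $y\le1$, the argument of the logarithm is $\Theta(\Gamma)$. If $y\ge1$, the logarithm is $\ln(k/g)+cy+O(1)$.

### 7.1 The lower bound

We follow the three-distance corruption argument of [Sağ18], which builds on [She12]. The new point is that Theorem 1.3 can be iterated across the whole gap.

Let $g'\in\{g,g+1\}$ be even, so that $g'\le k/2$, and let $n'=n-g'$. Let $\pi_j$ be the law of a uniform string in $\{0,1\}^{n'}$ paired with the result of flipping $j$ independent uniform coordinates of it. Put
$$\Gamma'=\frac k{40g'}\big(\delta^{-1/(2g')}-1\big).$$
By (11), $\log\Gamma'=\Omega(\log\Gamma)$, and we may assume $\Gamma'\ge1$.

**Lemma 7.1.** *For any rectangle $A\times B$, the numbers $r_j=\pi_j(A\times B)$ satisfy*
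$$r_k-\delta^{-1/2}(r_{k-g'}+r_{k+g'})\le\Gamma'^{-k/4}.$$

*Proof.* We may assume $r_k\ge\Gamma'^{-k/4}$. Let $S$ be the simple random walk on the cube, and let $u,v$ be the normalized indicators of $A,B$. Then $m_j=r_j2^{n'}/\sqrt{|A||B|}\ge r_j$.

Let $i$ maximize $m_i$ over $\{k-g',k-g'+2,\dots,k\}$. If $i=k-g'$ we are done. Otherwise $m_{i-2}/m_i\le1$. For $t\ge i$ of the same parity, the inequality $R\ge1$ gives $m_t^{-2/t}\le m_i^{-2/i}\le\Gamma'$. Theorem 1.3(1) then gives
$$\frac{m_t}{m_{t+2}}\le\frac{m_{t-2}}{m_t}+\frac{20}t\,m_t^{-2/t}\le\frac{m_{t-2}}{m_t}+\frac{40\Gamma'}k .$$
There are at most $g'$ values $t=i,i+2,\dots,k+g'-2$. Hence $m_{k+g'}\ge(1+40g'\Gamma'/k)^{-g'}m_i\ge\sqrt\delta\,m_k$, and the left side of the lemma is at most $0$. ∎

Take a protocol of cost $c$ for $\mathrm{Ghd}^n_{k,g}$. On inputs of length $n'$, run it twice: first padded with $g'$ agreeing coordinates, then padded with $g'$ disagreeing coordinates. Accept if the first run says "at most $k$" and the second does not.

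For $j\le k+g'$, a coordinate is flipped twice under $\pi_j$ with probability at most $\delta$, because $n\ge3k^2/\delta$. The acceptance probability is therefore at least $1-3\delta$ under $\pi_k$, and at most $2\delta$ under each of $\pi_{k\pm g'}$.

For fixed coins, the accepted inputs split into at most $2^{2c+2}$ rectangles. Summing Lemma 7.1 over them and averaging over the coins gives
$$\tfrac12\le1-3\delta-4\sqrt\delta\le2^{2c+2}\,\Gamma'^{-k/4}.$$
So $c=\Omega(k\log\Gamma)$. ∎

### 7.2 The upper bound

As in [HSZZ06], the players hash the coordinates into $L\ge20k$ buckets and keep the parity of each bucket. We use few buckets and compensate for the expected number of collisions.

If the inputs are at distance $D$, the distance between the hashed strings is distributed as $W_D$, the weight of a string of $L$ zeros after $D$ uniform flips. Put $\alpha=1-2/L$. Then $\mathbb E[W_{i+1}\mid W_i]=1+\alpha W_i$, and so $\mathbb EW_{i+1}-\mathbb EW_i=\alpha^i\ge0.8$ for $i\le2k$.

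Up to time $2k$, the martingale $\alpha^{-i}(W_i-\mathbb EW_i)$ has increments at most $3$ in absolute value. Its conditional variances sum to at most $14k^2/L$. Freedman's inequality [Fre75] states that a martingale with increments bounded by $b$ and total conditional variance at most $V$ deviates by $a$ or more with probability at most $2(1+ab/V)^{-a/(2b)}$. So there is an absolute $c>0$ such that, for $D\le2k$,
$$\Pr\big[|W_D-\mathbb EW_D|\ge0.4g\big]\le2(1+cgL/k^2)^{-cg}.$$
By (11), we can make this at most $\delta/2$ with $\log(L/k)=O(\log\Gamma)$.

Let $T=\mathbb EW_k+0.4g\le2k$. Except with probability $\delta/2$, we have $W_D\le T$ when $D\le k$, and $W_D>T$ when $D\in\{k+g,k+g+1\}$. The latter extends to all $D\ge k+g$, because $W_{D+2}$ stochastically dominates $W_D$. Indeed, $W_2\ge W_0$, and two copies of the chain at states of equal parity cannot cross without meeting.

Alice sends $\lceil\log_2\sum_{i\le2k}\binom Li+\log_2(2/\delta)\rceil$ random parities of her hashed string. Bob answers "at most $k$" if some string within distance $T$ of his own hashed string has the same parities. By a union bound, this adds error at most $\delta/2$. The cost is $O(k\log(L/k)+\log(1/\delta))$. This is $O(k\log\Gamma)$, since $\ln(1/\delta)\le g\ln(1+\Gamma)$. ∎

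## 8 Discussion

Theorems 1.2 and 1.3 show that, as $t\to\infty$, the walk on the integers is extremal for the failure of log-convexity, for every growth rate from constant $R>1$ to $R=t$.

The sharp constants are asymptotic. Our explicit bound for every $t$ has the constant $20$, and the compactness argument of Section 5 gives no value for $t_0$. We also do not claim that $\varphi$ is optimal when $R$ tends to $1$ very quickly with $t$. A natural candidate for an exact inequality is $\Delta\le2(R-1)/t$ for all $t\ge2$, which we leave open.

## References

[BD66] G. R. Blakley and D. R. Dixon. Hölder type inequalities in cones. *J. Math. Anal. Appl.* 14, 1966.

[BR22] G. Blekherman and A. Raymond. A path forward: tropicalization in extremal combinatorics. *Adv. Math.* 407, 108561, 2022.

[BR23] G. Blekherman and A. Raymond. A new proof of the Erdős–Simonovits conjecture on walks. *Graphs Combin.* 39, 53, 2023.

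[CR12] A. Chakrabarti and O. Regev. An optimal lower bound on the communication complexity of gap-Hamming-distance. *SIAM J. Comput.* 41, 2012.

[CT19] G. Conforti and L. Tamanini. A formula for the time derivative of the entropic cost and applications. arXiv:1912.10555.

[ES82] P. Erdős and M. Simonovits. Compactness results in extremal graph theory. *Combinatorica* 2, 1982.

[Fre75] D. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3, 1975.

[HSZZ06] W. Huang, Y. Shi, S. Zhang and Y. Zhu. The communication complexity of the Hamming distance problem. *Inform. Process. Lett.* 99, 2006.

[Nis19] T. Nishiyama. A new lower bound for Kullback–Leibler divergence based on Hammersley–Chapman–Robbins bound. arXiv:1907.00288.

[NS20] T. Nishiyama and I. Sason. On relations between the relative entropy and $\chi^2$-divergence, generalizations and applications. arXiv:2004.11197.

[Sağ18] M. Sağlam. Near log-convexity of measured heat in (discrete) time and consequences. *FOCS* 2018, 967–978. arXiv:1808.06717.

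[She12] A. A. Sherstov. The communication complexity of gap Hamming distance. *Theory Comput.* 8, 2012.

[TGGL19] A. M. Timpanaro, G. Guarnieri, J. Goold and G. T. Landi. Thermodynamic uncertainty relations from exchange fluctuation theorems. *Phys. Rev. Lett.* 123, 090604, 2019.

[Wil26] C. Wilson. A general inequality for walks in graphs. arXiv:2609.11846.
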